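\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ff}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cla}{Claim}
\newtheorem{pro}{Problem}

\title{Intersecting triangles and the sum of their angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Holmsen and Kupavskii determined how many triangles with pairwise intersecting interiors can be spanned by $n$ points in convex position. We derive their exact result from two facts: the angles of a triangle add up to $\pi$, and at most $k$ pairwise intersecting triangles on a regular $n$-gon have an angle of $k\pi/n$ at a given vertex. A single identity gives both the upper bound and the size of the extremal family, for odd and even $n$ at once.
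\end{abstract}

A finite planar set $P$ with no three points on a line \emph{spans} every triangle whose three vertices are taken from $P$. A family of such triangles is called \emph{intersecting} if every two of them have a common interior point. This note gives a short proof of the sharp bound on the size of an intersecting family when $P$ is in convex position.

\paragraph{Background.}
For $n\ge 3$, write
\[
F(n)=\binom{\lfloor n/2\rfloor+1}{3}+\binom{\lceil n/2\rceil+1}{3}=\Big(\frac14+o(1)\Big)\binom n3 .
\]
Looking for a geometric analogue of the Erd\H os--Ko--Rado theorem \cite{EKR}, Frankl, Holmsen and Kupavskii \cite{FHK} showed that the largest intersecting family on $n$ points in convex position has $F(n)$ members. They gave three proofs: by double counting over strips of triangles, by repeatedly replacing triangles in the family, and by induction on $n$.

We know of two other proofs. The first predates \cite{FHK}. It comes from the work of Cano, Barba, Sakai and Urrutia \cite{CBSU} and is presented by Fabila-Monroy and Wood \cite[Appendix~A]{FW}. By moving vertices to antipodal or nearly antipodal positions, it splits all the triangles into classes whose members have disjoint interiors. Odd and even $n$ need different constructions, each with an exceptional type of class, and the classes are then counted by a separate argument.

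The second, and the shortest we know, is due to F\"uredi, Mubayi, O'Neill and Verstra\"ete \cite{FMOV}. They orient each member of the family clockwise, which turns the members into directed triangles of a tournament. They then use the classical bound on the number of directed triangles (see \cite{KBS}), proved by expressing this number through the outdegrees and optimizing the degree sequence for each parity of $n$. Their proof has the further merit of working for all sets in general position.

\paragraph{Results.}
Let $V$ be the set of vertices of a regular $n$-gon with center $o$, where $n\ge 3$. Fix a point $x$ that lies on no line through two points of $V$ and is so close to $o$ that none of these lines strictly separates $x$ from $o$. The triangles spanned by $V$ that contain $x$ form an intersecting family, which we denote by $\cc$. We prove the two forms of the main theorem of \cite{FHK}.

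\begin{thm}\label{regular}
Every intersecting family $\ff$ of triangles spanned by $V$ satisfies
\[
|\ff|\le|\cc|=\sum_{1\le k<n/2}k(n-2k).
\]
\end{thm}

\begin{thm}\label{convex}
For any $n\ge3$ points in convex position, the maximum size of an intersecting family of triangles spanned by them is exactly $F(n)$.
\end{thm}

The idea is to give an angle $\theta$ the weight $\pi-2\theta$. Then all triangles have the same total weight, and obtuse angles count negatively. The family $\cc$ has no obtuse angles, and at each vertex it has as many acute angles of each size as an intersecting family can have. So it is the heaviest intersecting family, and therefore the largest. There is no auxiliary structure, induction or optimization, no split by parity, and no separate count of $\cc$.

The bound at a single vertex is the easy interval version of Katona's lemma on arcs of a circle \cite{Kat}. The view of the triangles at a vertex as pairwise overlapping arcs also occurs in the inductive proof in \cite{FHK}. The ingredient that we have not seen before is the weighting of the angles.

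\section{Proofs}

\subsection{Proof of Theorem~\ref{regular}}

Measure angles in units of $\pi/n$. By the inscribed angle theorem, the angles of a triangle spanned by $V$ are positive integers, and their sum is $n$. Give an angle $k$ the weight $n-2k$, so that the three weights in any triangle add up to $3n-2n=n$. For a family $\ff$, let $d_\ff(v,k)$ be the number of its members that have the angle $k$ at the vertex $v$. Adding the weights of all angles in $\ff$, we obtain
\begin{equation}\label{weights}
n|\ff|=\sum_{v\in V}\sum_{k\ge1}(n-2k)\,d_\ff(v,k).
\end{equation}

\begin{cla}\label{local}
If $\ff$ is intersecting, then $d_\ff(v,k)\le k$. For the family $\cc$, we have $d_\cc(v,k)=k$ if $k<n/2$, and $d_\cc(v,k)=0$ if $k>n/2$.
\end{cla}

\begin{proof}
List the vertices in cyclic order as $v,v_1,\dots,v_{n-1}$. The triangles with the angle $k$ at $v$ are $T_i=vv_iv_{i+k}$, where $i>0$ and $i+k<n$. If $j\ge i+k$, then the line $vv_j$ separates the interiors of $T_i$ and $T_j$ (Figure~\ref{fig}, left). So the indices of those $T_i$ that belong to $\ff$ differ by less than $k$, and there are at most $k$ of them.

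If $k>n/2$, then the side $v_iv_{i+k}$ separates $v$ from $o$, and hence from $x$, so $T_i\notin\cc$. If $k<n/2$, it does not, so $T_i\in\cc$ exactly when $x$ lies in the angle $v_ivv_{i+k}$. Since $x$ is close to $o$, the ray $vx$ passes between $v_m$ and $v_{m+1}$ for some $m$ with $m\le n/2\le m+1$. Thus $T_i\in\cc$ exactly when $i\in\{m-k+1,\dots,m\}$ (Figure~\ref{fig}, right). All $k$ of these indices occur, because $m-k+1>0$ and $m+k<n$.
\end{proof}

Let $\ff$ be intersecting. In \eqref{weights}, the terms with $k\ge n/2$ are at most $0$, and each of the other terms is at most $k(n-2k)$ by Claim~\ref{local}. Dividing by $n=|V|$ gives
\[
|\ff|\le\sum_{1\le k<n/2}k(n-2k).
\]
For $\ff=\cc$, Claim~\ref{local} shows that every one of these estimates is an equality. \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\begin{scope}
\draw (0,0) circle (4);
\foreach \i in {2,6}
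  \filldraw[blue, fill opacity=.2] (90:4) -- ({90-360*\i/11}:4) -- ({90-360*(\i+3)/11}:4) -- cycle;
\foreach \i in {0,...,10} \fill ({90-360*\i/11}:4) circle (3.5pt);
\node at (90:4.7) {$v$};
\foreach \i in {2,5,6,9} \node at ({90-360*\i/11}:4.8) {$v_{\i}$};
\end{scope}
\begin{scope}[xshift=13cm]
\draw (0,0) circle (4);
\foreach \i in {3,4,5}
  \filldraw[blue, fill opacity=.15] (90:4) -- ({90-360*\i/11}:4) -- ({90-360*(\i+3)/11}:4) -- cycle;
\foreach \i in {0,...,10} \fill ({90-360*\i/11}:4) circle (3.5pt);
\node at (90:4.7) {$v$};
\foreach \i in {3,...,8} \node at ({90-360*\i/11}:4.8) {$v_{\i}$};
\fill[red] (0,0) circle (3.5pt);
\node at (0,-0.6) {$x$};
\end{scope}
\end{tikzpicture}
\caption{Claim~\ref{local} for $n=11$ and $k=3$. Left: $T_2$ and $T_6$ cannot both belong to $\ff$. Right: the triangles $T_3$, $T_4$, $T_5$ are the ones containing $x$.}\label{fig}
\end{figure}

\subsection{Proof of Theorem~\ref{convex}}

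As observed in \cite{FHK}, we may assume that the point set is $V$. Indeed, two triangles have disjoint interiors if and only if the line through a side of one of them separates the interiors, and in convex position this is decided by the cyclic order of the points.

It remains to recognize the sum in Theorem~\ref{regular} as $F(n)$. Counting the triples in $\{0,1,\dots,s\}$ by their middle element gives $\sum_{k=1}^{s}k(s-k)=\binom{s+1}3$. The term $k=s$ vanishes, so for both $s=\lfloor n/2\rfloor$ and $s=\lceil n/2\rceil$ we may sum over $1\le k<n/2$ instead. Adding these two identities yields $\sum_{1\le k<n/2}k(n-2k)=F(n)$. \qed

\medskip
\noindent{\bf Remark.} The proof also recovers the description of the largest families given in \cite{FMOV}. If $\ff$ is an intersecting family on $V$ of size $F(n)$, then \eqref{weights} has no negative term, so $\ff$ has no obtuse triangle. Its right triangles on any given diameter lie on one side of that diameter. Since $|\ff|=|\cc|$, it follows that $\ff$, like $\cc$, consists of all acute triangles together with all triangles on one side of each diameter.

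\section{Open problems}

For fixed $v$ and $k<n/2$, the triangles $T_i$ with $i$ in one residue class modulo $k$ have pairwise disjoint interiors. If each such class gets the weight $1-2k/n$, then every triangle is covered with weight at least $1$, and the total weight is $F(n)$. We do not know whether this aspect of the proof extends beyond convex position.

\begin{pro}
Given $n$ points in general position, can one assign nonnegative weights of total at most $F(n)$ to the families of spanned triangles with pairwise disjoint interiors, so that every spanned triangle is covered with weight at least $1$?
\end{pro}

A positive answer would imply the bound of \cite{FMOV} for general position. With integer weights, the statement is a conjecture of Fabila-Monroy and Wood \cite{FW}.

\end{document}
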